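\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spa}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
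\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complex symplectic structures on almost Abelian solvmanifolds]{Invariant and non-invariant complex symplectic structures on almost Abelian solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which almost Abelian solvmanifolds admit a complex symplectic structure, with no invariance assumption on either the form or the complex structure. In dimension $4n$, a class $c\in H^2(M,\bC)$ contains a complex symplectic form if and only if $c^{n+1}=0$ and $c^n\bar c^{\,n}\neq0$, and the existence of such a class is read off from the Jordan normal form of the monodromy. We also classify, up to equivalence, the complex symplectic structures on every almost Abelian Lie algebra. This completes and corrects results of Bazzoni, Freibert, Latorre and Tardini.
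\end{abstract}

\maketitle

\section{Introduction}

A complex symplectic manifold is a complex manifold $(M,J)$ together with a closed, non-degenerate $(2,0)$-form $\sigma$. Its real dimension is a multiple of four, say $4n$. The compact examples of K\"ahler type are hyperk\"ahler \cite{Beauville}, and many of the known non-K\"ahler ones are solvmanifolds $\Gamma\backslash G$ on which $J$ and $\sigma$ are \emph{invariant}, that is, come from the Lie algebra of $G$. If $M$ is compact, the class $c=[\sigma]\in H^2(M,\bC)$ satisfies
\begin{equation}\label{eq:star}
c^{n+1}=0,\qquad c^n\,\bar c^{\,n}\neq 0 .
\end{equation}

In \cite{BFLT}, Bazzoni, Freibert, Latorre and Tardini study complex symplectic structures on almost Abelian Lie algebras $\bR^{4n-1}\rtimes_f\bR$. Their main theorem is an existence criterion in terms of the Jordan blocks of $f$. They also give sufficient conditions for uniqueness, and a Lie algebra with two non-equivalent structures. Freibert \cite{Freibert} later extended their description of $f$ to large classes of torsion-free $H$-structures. Related classifications on almost Abelian Lie algebras concern complex, symplectic and pseudo-K\"ahler structures \cite{ABDGH,CM,CG}. These works deal with invariant structures, and they leave two problems open:
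\begin{itemize}
\item What are all the complex symplectic structures on a given almost Abelian Lie algebra, up to equivalence?
\item Which almost Abelian solvmanifolds admit a complex symplectic structure, invariant or not, and in which cohomology classes?
\end{itemize}

We solve both. The second problem has a simple answer for real symplectic forms: Kasuya \cite{Kasuya1} showed that cohomologically symplectic solvmanifolds are symplectic, by choosing representatives in a finite-dimensional model of the de Rham complex. We use the same model. In the complex symplectic case, however, a representative $\rho$ of $c$ in the model only has $\rho^{n+1}$ exact, whereas $\rho^{n+1}=0$ is needed. To our knowledge, the only available reduction to invariant forms is \cite[Proposition 6.1]{BFLM}, where $J$ is assumed to be invariant. For arbitrary $J$, lower bounds on the even Betti numbers are given in \cite{BFLT2}. Our main point is that, on an almost Abelian Lie algebra, $\rho$ can always be corrected by an exact form so that its rank drops to $2n$.

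The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the linear algebra that we need.
\item In Section \ref{sec:pairs} we encode an almost Abelian complex symplectic Lie algebra by an element of $\mfsp(2n,\bC)$ and one of its eigenvectors, and we find a complete set of invariants of such pairs (Theorem \ref{th:pairs}).
\item Section \ref{sec:class} solves the first problem. Theorem \ref{th:existence} is the existence criterion. It contains an infinite family, starting in dimension $12$, which is missing from \cite[Theorem 4.5]{BFLT}. Theorem \ref{th:moduli} lists all equivalence classes; they depend on at most two real parameters. Corollary \ref{co:unique} characterizes uniqueness, and shows that \cite[Corollary 4.6]{BFLT} needs a further hypothesis.
\item Section \ref{sec:classes} solves the second problem. By Theorem \ref{th:main}, condition \eqref{eq:star} characterizes the classes of complex symplectic forms on every almost Abelian solvmanifold, on every mapping torus of a torus automorphism, and on every solvmanifold with almost Abelian nilshadow. Theorem \ref{th:bundles} turns this into a condition on the Jordan blocks of the monodromy. On a completely solvable almost Abelian solvmanifold, every complex symplectic form is cohomologous to an invariant one (Corollary \ref{co:cs}).
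\item Section \ref{sec:examples} shows that these results are sharp. In Corollary \ref{co:cs} one can neither drop complete solvability nor replace ``cohomologous'' by ``isomorphic'', and Theorem \ref{th:main} fails for Abelian ideals of codimension two.
\end{itemize}
Statements of \cite{BFLT} are quoted from the arXiv version.

\section{Preliminaries}\label{sec:prelim}

It is convenient to describe a complex symplectic structure by its form alone, as in \cite{BDV}.

\begin{lemma}\label{le:form}
A complex $2$-form $\sigma$ on a manifold, or on a real Lie algebra, of dimension $4n$ is complex symplectic for some complex structure $J$ if and only if $d\sigma=0$, $\sigma^{n+1}=0$ and $\sigma^n\wedge\bar\sigma^n$ vanishes nowhere. In this case $\sigma$ determines $J$.
\end{lemma}

\begin{proof}
The last two conditions say that $\sigma$ has rank $2n$ and $\ker\sigma\cap\ker\bar\sigma=0$. Equivalently, $\ker\sigma$ is the $(0,1)$-space of an almost complex structure, for which $\sigma$ is then a non-degenerate $(2,0)$-form. If $d\sigma=0$, then $\ker\sigma$ is involutive.
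\end{proof}

We call such a $\sigma$ a \emph{complex symplectic form}. Two complex symplectic Lie algebras $(\mfg,\sigma)$ and $(\mfg',\sigma')$ are \emph{equivalent} if $\phi^*\sigma'=\sigma$ for some Lie algebra isomorphism $\phi$. This amounts to preserving $J$ and $\re\sigma$, which is the definition in \cite{BFLT}.

A real Lie algebra $\mfg$ is \emph{almost Abelian} if it contains an Abelian ideal $\mfu$ of codimension one; Abelian Lie algebras are allowed. Then $\mfg=\mfu\rtimes_f\bR$, where $f=\ad_X|_\mfu$ for some $X\notin\mfu$, and $\mfg$ is unimodular if and only if $\tr f=0$. Two different such ideals meet in a central subspace of codimension two which contains $[\mfg,\mfg]$. Hence $\mfu$ is unique unless $\mfg$ is Abelian or isomorphic to $\mfh_3\oplus\bR^k$, with $\mfh_3$ the Heisenberg algebra. A \emph{solvmanifold} is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice. It is \emph{completely solvable} if all the operators $\ad_x$ have real eigenvalues.

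\begin{notation}
For a real or complex endomorphism $A$, let $N_A(m,z)$ be the number of blocks $J_m(z)$, of size $m$ and eigenvalue $z$, in its Jordan normal form over $\bC$. If $F$ is a complex endomorphism, $F_\bR$ denotes the underlying real one, so that
\begin{equation}\label{eq:real}
N_{F_\bR}(m,z)=N_F(m,z)+N_F(m,\bar z).
\end{equation}
For a real endomorphism $A$, an integer $p\geq1$ and $b\in\bR$, we write $A[p,b]$ for the real matrix, defined up to similarity, obtained from $A$ by replacing one block $J_{p-1}(b)$ with $J_p(b)$. Here $A[1,b]=A\oplus(b)$, and for $p\geq2$ the notation presupposes $N_A(p-1,b)>0$.
\end{notation}

Let $Y\neq0$ be an eigenvector of an endomorphism $F$, with eigenvalue $a$. Its \emph{height} is the largest $p$ such that $Y\in\im(F-a)^{p-1}$. A \emph{chain} of $Y$ is a sequence $Z_j=(F-a)^jZ_0$, $0\leq j<p$, with $Z_{p-1}=Y$.

\begin{lemma}\label{le:chain}
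Let $F$ be an endomorphism of a finite-dimensional complex vector space $W$.
\begin{enumerate}[(a)]
\item The span of a chain has an $F$-invariant complement. In particular, there is an eigenvector with eigenvalue $a$ and height $p$ if and only if $N_F(p,a)>0$.
\item Let $\eta\in W^*$ be an eigenvector of the transpose of $F$, with real eigenvalue $b$ and height $p$. Let $A$ be the restriction of $F$ to the real hyperplane $\ker\re\eta$. Then $F_\bR$ is similar to $A[p,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $\ell\in W^*$ with $\ell(Y)=1$ and $\ell\circ(F-a)^p=0$, and put $\ell_i=\ell\circ(F-a)^i$ for $0\leq i<p$. The common kernel of the $\ell_i$ is $F$-invariant. It is a complement, because $\ell_i(Z_j)$ equals $0$ for $i+j\geq p$ and $1$ for $i+j=p-1$, so that the matrix $(\ell_i(Z_j))$ is invertible.

For (b), apply (a) to the transpose and dualize. We get an invariant splitting $W=C\oplus W'$ and a Jordan basis $v_j=(F-b)^jv_0$, $0\leq j<p$, of $C$, such that $\eta(v_0)=1$ and $\eta$ vanishes on $W'$ and on $v_1,\dots,v_{p-1}$. Then
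\[
\ker\re\eta=\spa_\bR(v_1,\dots,v_{p-1})\oplus\spa_\bR(iv_0,\dots,iv_{p-1})\oplus W',
\]
and $W$ is obtained by adding $v_0$ to the first summand.
\end{proof}

We use the classical description of the Jordan forms of symplectic matrices, see \cite[Chapter IV]{SS} and \cite[Proposition 4.3(a)]{BFLT}. A complex matrix $F$ of size $2n$ is similar to an element of $\mfsp(2n,\bC)$ if and only if $N_F(m,z)=N_F(m,-z)$ for all $m,z$, and $N_F(m,0)$ is even for odd $m$. An invertible $F$ is similar to an element of $\Sp(2n,\bC)$ if and only if $N_F(m,z)=N_F(m,z^{-1})$ for all $m,z$, and $N_F(m,\pm1)$ is even for odd $m$.

\begin{lemma}\label{le:jordan}
Let $A$ be a real matrix of size $4n$.
\begin{enumerate}[(a)]
\item $A$ is similar to $F_\bR$ for some $F\in\mfsp(2n,\bC)$ if and only if, for every $m$,
\begin{equation}\label{eq:sp}
\begin{cases}
N_A(m,z)=N_A(m,-z)&\text{for all }z,\\
N_A(m,z)\equiv0\pmod 2&\text{for }z\in\bR\cup i\bR,\\
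N_A(m,0)\equiv0\pmod 4&\text{if $m$ is odd}.
\end{cases}
\end{equation}
In this case, the number of complex similarity classes of such $F$ is
\[
\delta(A)\coloneqq\prod_{m\geq1}\ \prod_{\re z>0,\ \ima z>0}\big(N_A(m,z)+1\big).
\]
\item $A$ is similar to $F_\bR$ for some $F\in\Sp(2n,\bC)$ if and only if it is invertible and, for every $m$,
\begin{equation}\label{eq:Sp}
\begin{cases}
N_A(m,z)=N_A(m,z^{-1})&\text{for all }z\neq0,\\
N_A(m,z)\equiv0\pmod 2&\text{if $z\in\bR$ or $|z|=1$},\\
N_A(m,\pm1)\equiv0\pmod 4&\text{if $m$ is odd}.
\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have to solve \eqref{eq:real} for $N_F$, subject to the restrictions above. In (a), if $z\in\bR\cup i\bR$ then $\bar z=\pm z$, which forces $N_F(m,z)=\frac12N_A(m,z)$. The other values of $z$ come in sets $\{\pm z,\pm\bar z\}$ of four elements, one in each open quadrant. For such a set we need $N_A(m,z)=N_A(m,-z)$. The solutions are then $N_F(m,\pm z)=k$ and $N_F(m,\pm\bar z)=N_A(m,z)-k$, with $0\leq k\leq N_A(m,z)$. Part (b) is proved in the same way, with $z^{-1}$ in place of $-z$ and the unit circle in place of $i\bR$.
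\end{proof}

\section{Almost Abelian complex symplectic Lie algebras and marked pairs}\label{sec:pairs}

In this section we reduce the equivalence problem to a conjugacy problem in $\Sp(2n,\bC)$, and solve the latter. Fix a complex vector space $V$ of dimension $2n$ with a complex bilinear symplectic form $\sigma$.

\begin{definition}
A \emph{marked pair} $(F,Y)$ consists of $F\in\mfsp(V,\sigma)$ and a vector $Y\neq0$ such that $FY=aY$ with $a\in\bR$. We set $\eta\coloneqq\sigma(\cdot,Y)$, $\theta\coloneqq\re\eta$ and $\mfu\coloneqq\ker\theta$. We denote by $\mfg(F,Y)$ the real vector space $V$ with the bracket
\begin{equation}\label{eq:bracket}
[x,y]=\theta(x)Fy-\theta(y)Fx .
\end{equation}
\end{definition}

Parts (a) and (b) of the next result are a coordinate-free form of \cite[Theorem 3.10]{BFLT}, and a special case of \cite[Theorem 2]{Freibert}. Part (c) corresponds to \cite[Lemma 4.1]{BFLT}. We include a short proof.

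\begin{proposition}\label{pr:pairs}
\leavevmode
\begin{enumerate}[(a)]
\item $(\mfg(F,Y),\sigma)$ is a complex symplectic Lie algebra. It equals $\mfu\rtimes_f\bR$ with $f=F|_\mfu$, and $\tr f=a$.
\item Every complex symplectic structure on $\bR^{4n-1}\rtimes_f\bR$ is equivalent to some $(\mfg(F,Y),\sigma)$ with $F|_\mfu$ similar to $f$.
\item There is an equivalence $\mfg(F,Y)\to\mfg(F',Y')$ mapping $\mfu$ to $\mfu'$ if and only if $(F',Y')$ is conjugate under $\Sp(V,\sigma)$ to $(tF,t^{-1}Y)$ for some $t\in\bR^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\theta\circ F=-a\theta$. So $F$ preserves $\mfu$, and \eqref{eq:bracket} is the bracket of $\mfu\rtimes_f\bR$. Since $\tr F_\bR=0$ and $F$ acts on $V/\mfu$ as $-a$, we get $\tr f=a$. Finally,
\[
d\sigma(x,y,z)=-\sum_{\mathrm{cycl}}\theta(x)\big(\sigma(Fy,z)+\sigma(y,Fz)\big)=0 .
\]

(b) Identify the Lie algebra, with its complex structure and its form, with $(V,\sigma)$, and let $\mfu=\bR^{4n-1}$. Closedness gives $\sigma(fv,w)=-\sigma(v,fw)$ for $v,w\in\mfu$. As $V=\mfu+i\mfu$, we may set $F(v+iw)\coloneqq fv+ifw$. This is well defined: if $v+iw=0$, then $\sigma(fv+ifw,u)=-\sigma(v+iw,fu)=0$ for all $u\in\mfu$, hence $fv+ifw=0$. By complex bilinearity, $F\in\mfsp(V,\sigma)$. Let $\theta$ be the real $1$-form with kernel $\mfu$ and $\theta(X)=1$, where $f=\ad_X|_\mfu$, and define $Y$ by $\theta=\re\sigma(\cdot,Y)$. Since $F$ preserves $\mfu$, we have $\theta\circ F=-a\theta$ for a real number $a$, that is, $FY=aY$. The bracket is given by \eqref{eq:bracket}.

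(c) An equivalence $\phi$ lies in $\Sp(V,\sigma)$. It maps $\mfu$ to $\mfu'$ if and only if $\theta'\circ\phi=t^{-1}\theta$ for some $t\in\bR^*$, that is, $Y'=t^{-1}\phi Y$. Such a $\phi$ preserves brackets if and only if $\phi F=t^{-1}F'\phi$ on $\mfu$, and hence on $V$.
\end{proof}

Let $(F,Y)$ be a marked pair, let $p$ be the height of $Y$ and let $Z_0,\dots,Z_{p-1}=Y$ be a chain. We define
\[
q\coloneqq\sigma(Z_0,Y)\in\bC .
\]
If $a\neq0$, the generalized eigenspaces of $F$ for $a$ and for $-a$ are isotropic, so $q=0$. If $a=0$, consider
\[
K_p\coloneqq\ker F^p\big/\big(\ker F^{p-1}+F\ker F^{p+1}\big),\qquad b_p([x],[y])\coloneqq\sigma(x,F^{p-1}y).
\]
The space $K_p$ has dimension $N_F(p,0)$, and $b_p$ is well defined. It is symmetric for even $p$ and skew-symmetric for odd $p$. For $y\in\ker F^p$, we have $[y]\neq0$ if and only if $F^{p-1}y\notin\im F^p=(\ker F^p)^\perp$. Thus $b_p$ is non-degenerate, and the eigenvectors of height $p$ in $\ker F$ are exactly the vectors $F^{p-1}y$ with $[y]\neq0$. Since $q=b_p([Z_0],[Z_0])$, the number $q$ does not depend on the chain.

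\begin{theorem}\label{th:pairs}
\leavevmode
\begin{enumerate}[(a)]
\item Two marked pairs $(F,Y)$ and $(F',Y')$ are conjugate under $\Sp(V,\sigma)$ if and only if $F$ and $F'$ are similar over $\bC$ and $(a,p,q)=(a',p',q')$.
\item Let $F\in\mfsp(V,\sigma)$ and $a\in\bR$, with $N_F(p,a)>0$. On the eigenvectors with eigenvalue $a$ and height $p$, the set of values of $q$ is
\begin{itemize}
\item $\{0\}$, if $a\neq0$ or $p$ is odd;
\item $\bC^*$, if $a=0$, $p$ is even and $N_F(p,0)=1$;
\item $\bC$, if $a=0$, $p$ is even and $N_F(p,0)\geq2$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from the discussion above, because a non-degenerate complex quadratic form takes every non-zero value, and has a non-zero isotropic vector exactly in dimension at least two. In (a), necessity is clear. For sufficiency, we first find a non-degenerate $F$-invariant subspace $U\ni Y$ with a basis in which $F|_U$, $Y$ and $\eta|_U$ depend only on $(a,p,q)$.

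Suppose $q\neq0$, so that $a=0$, and let $U$ be the span of the chain. The number $\sigma(Z_i,Z_j)=(-1)^i\sigma(Z_0,F^{i+j}Z_0)$ is $0$ for $i+j\geq p$ and $\pm q$ for $i+j=p-1$. Hence $U$ is non-degenerate, $\eta(Z_0)=q$, and $\eta(Z_j)=0$ for $j>0$.

Suppose $q=0$. Since $Y\notin\im(F-a)^p=\big(\ker(F+a)^p\big)^\perp$, there is $W_0\in\ker(F+a)^p$ with $\sigma(W_0,Y)=1$. Put $W_i=(F+a)^iW_0$ for $0\leq i<p$. Then $\sigma(W_i,Z_j)$ is $0$ for $i+j\geq p$ and $(-1)^i$ for $i+j=p-1$. Moreover,
\[
\sigma(Z_i,Z_j)=0\ \text{ for } i+j\geq p-1,\qquad \sigma(W_i,W_j)=0\ \text{ for } i+j\geq p .
\]
This follows from isotropy if $a\neq0$, and from the computation of the previous case if $a=0$. So the Gram matrix of $Z_0,W_0,\dots,Z_{p-1},W_{p-1}$ is block anti-triangular, with invertible $2\times2$ blocks on the anti-diagonal. These vectors are therefore a basis of a non-degenerate invariant subspace $U$. The form $\eta$ equals $1$ on $W_0$ and vanishes on the other basis vectors.

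In both cases $V=U\oplus U^\perp$ is an invariant splitting, $\eta$ vanishes on $U^\perp$, and the Jordan form of $F|_{U^\perp}$ is determined by that of $F$ and by $(a,p,q)$. Doing the same for $(F',Y')$, we obtain $h\in\GL(V)$ with
\[
hF=F'h,\qquad hY=Y',\qquad \eta'\circ h=\eta .
\]
We make $h$ symplectic by the classical square root argument. Let $h^\dagger$ be its $\sigma$-adjoint. Then $Fh^\dagger=h^\dagger F'$ and $h^\dagger Y'=Y$. So $S\coloneqq h^\dagger h$ is invertible and self-adjoint, commutes with $F$, and fixes $Y$. By Hermite interpolation, there is a polynomial $r$ with $r(S)^2=S$ and $r(1)=1$. Then $\phi\coloneqq h\,r(S)^{-1}$ satisfies $\phi^\dagger\phi=1$, $\phi F=F'\phi$ and $\phi Y=Y'$.
\end{proof}

\section{Classification up to equivalence}\label{sec:class}

We now translate Theorem \ref{th:pairs} into statements on a fixed Lie algebra, beginning with existence.

\begin{theorem}\label{th:existence}
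Let $\mfg=\bR^{4n-1}\rtimes_f\bR$ and $a=\tr f$. Then $\mfg$ admits a complex symplectic structure if and only if $f[p,-a]$ satisfies \eqref{eq:sp} for some $p\geq1$. In this case, $p$ is the largest $m$ for which $N_f(m,-a)$ is odd.
\end{theorem}

\begin{proof}
Let $(F,Y)$ be a marked pair with eigenvalue $a$ and height $p$. The isomorphism $y\mapsto\sigma(\cdot,y)$ carries $-F$ to the transpose of $F$. So $\eta$ is an eigenvector of the transpose with eigenvalue $-a$ and height $p$, and Lemma \ref{le:chain}(b) shows that
\begin{equation}\label{eq:Ff}
F_\bR\ \text{ is similar to }\ (F|_\mfu)[p,-a].
\end{equation}
Necessity now follows from Proposition \ref{pr:pairs} and Lemma \ref{le:jordan}(a).

Conversely, choose $F\in\mfsp(V,\sigma)$ with $F_\bR$ similar to $f[p,-a]$. Then $N_F(p,a)=N_F(p,-a)>0$, so $F$ has an eigenvector $Y$ with eigenvalue $a$ and height $p$. By \eqref{eq:Ff}, $F|_\mfu$ is similar to $f$, and thus $\mfg\cong\mfg(F,Y)$. Finally, \eqref{eq:sp} implies that $N_f(m,-a)$ is odd exactly for the positive integers $m\in\{p-1,p\}$.
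\end{proof}

For $a=0$, the values $p=1$ and $p$ even give the cases in \cite[Theorem 4.5(b)]{BFLT}. The odd values $p\geq3$, for which $N_f(p,0)\equiv3\pmod4$ and $N_f(p-1,0)$ is odd, do not appear there. The reason is that the proof of \cite[Proposition 4.4]{BFLT} treats every nilpotent Jordan chain of even length as spanning a symplectic subspace. The smallest missing case can be checked directly.

\begin{example}\label{ex:missing}
Let $\alpha^j,\beta^j$, $j=0,1,2$, be complex $1$-forms whose real and imaginary parts are a basis of $\mfg^*$, and let $\theta=\re\beta^0$. Set
\[
d\alpha^0=d\beta^0=0,\qquad d\alpha^j=\theta\wedge\alpha^{j-1},\qquad d\beta^j=\theta\wedge\beta^{j-1}\qquad(j=1,2).
\]
The form $\beta^0\wedge\alpha^2-\beta^1\wedge\alpha^1+\beta^2\wedge\alpha^0$ is closed, hence complex symplectic. Since $d\re\beta^1=0$, the map $f$ is nilpotent with blocks of sizes $3,3,3,2$. The integer $k_0$ of \cite[Theorem 4.5(b)]{BFLT} would have to equal both $1$ and $2$.
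\end{example}

Let $\mathcal M(\mfg)$ be the set of equivalence classes of complex symplectic structures on $\mfg$. We define $\delta(f)$ by the product in Lemma \ref{le:jordan}(a).

\begin{theorem}\label{th:moduli}
Let $\mfg=\bR^{4n-1}\rtimes_f\bR$ admit a complex symplectic structure, and let $p$ be as in Theorem \ref{th:existence}. If $\mfg\cong\mfh_3\oplus\bR^{4n-3}$, then $\mathcal M(\mfg)$ is a point. Otherwise, the similarity class of $F$ and the number $q$ identify $\mathcal M(\mfg)$ with the disjoint union of $\delta(f)$ copies of the following set $Q$.
\begin{enumerate}[(a)]
\item If $\tr f\neq0$ or $p$ is odd, then $Q$ is a point.
\item If $\tr f=0$ and $p$ is even, then $Q$ is given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & N_f(p,0)=1 & N_f(p,0)\geq3\\ \hline
f\text{ nilpotent} & \bC^*/\bR^*=\bR P^1 & \bC/\bR^*=\bR P^1\sqcup\{0\}\\
f\text{ not nilpotent} & \bC^*/\{\pm1\} & \bC/\{\pm1\}
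\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the set of marked pairs with $F|_\mfu$ similar to $f$. By Proposition \ref{pr:pairs}, it maps onto $\mathcal M(\mfg)$. By \eqref{eq:Ff} and the uniqueness of $p$, a marked pair lies in $\mathcal P$ if and only if it has eigenvalue $a=\tr f$ and height $p$, and $F_\bR$ is similar to $f[p,-a]$. Lemma \ref{le:jordan}(a) leaves $\delta(f[p,-a])=\delta(f)$ similarity classes for $F$. Each of them has $N_F(p,a)=\frac12(N_f(p,-a)+1)$. For each of them, the conjugacy classes in $\mathcal P$ correspond to the values of $q$ listed in Theorem \ref{th:pairs}(b).

If $\mfg$ is Abelian, then $p=\delta(f)=1$ and we are done. Suppose next that $\mfu$ is the only Abelian ideal of codimension one. By Proposition \ref{pr:pairs}(c), it remains to identify $(F,Y)$ with $(tF,t^{-1}Y)$ whenever both lie in $\mathcal P$. This requires $tf$ to be similar to $f$. So $t=1$ if $a\neq0$, by taking traces, and $t=\pm1$ if $f$ is not nilpotent, by taking spectral radii. Let $a=0$. The map $tF$ is similar to $F$ for $t=\pm1$, and for every $t\in\bR^*$ if $f$ is nilpotent. These values of $t$ therefore preserve $\mathcal P$ and the similarity class of $F$. They replace $Z_0$ by $t^{-p}Z_0$, hence $q$ by $t^{-p-1}q$. Since $p+1$ is odd in case (b), we obtain the table.

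Finally, let $\mfg\cong\mfh_3\oplus\bR^{4n-3}$, a case also treated in the proof of \cite[Proposition 4.4]{BFLT}. Here $p=2$, $q\neq0$ and $F$ has complex rank one. As $\ker F=(\im F)^\perp=\ker\eta$, we have $Fx=q^{-1}\eta(x)Y$, and \eqref{eq:bracket} becomes
\[
[x,y]=iq^{-1}\ima\big(\overline{\eta(x)}\,\eta(y)\big)\,Y .
\]
This bracket does not change if $(Y,q)$ is replaced by $(\lambda Y,\lambda|\lambda|^2q)$ with $\lambda\in\bC^*$. Hence all values of $q$ give equivalent structures.
\end{proof}

\begin{corollary}\label{co:unique}
Let $\mfg$ and $p$ be as in Theorem \ref{th:moduli}.
\begin{enumerate}[(a)]
\item The complex symplectic structure on $\mfg$ is unique up to equivalence if and only if all eigenvalues of $f$ lie in $\bR\cup i\bR$ and one of the following holds: $\mfg$ is not unimodular, $p$ is odd, or $\mfg\cong\mfh_3\oplus\bR^{4n-3}$.
\item Up to equivalence and multiplication of $\sigma$ by a non-zero complex number, there are exactly $2\delta(f)$ structures if $\tr f=0$, $p$ is even and $N_f(p,0)\geq3$, and exactly $\delta(f)$ otherwise.
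\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. Replacing $\sigma$ by $\lambda\sigma$ keeps $F$ and $\theta$, and divides $Y$, $Z_0$ and $q$ by $\lambda$. This gives (b).
\end{proof}

\begin{remark}
The condition on the eigenvalues in (a) is absent from \cite[Corollary 4.6]{BFLT}. For instance, if $f$ is semisimple with eigenvalues $1,1,-1,\pm1\pm i$, then $\mfg$ is not unimodular and has two structures, given by $F=\diag(1,-1,z,-z)$ with $z=1\pm i$. In \cite[Example 3.13]{BFLT}, two structures are exhibited for the nilpotent $f$ with blocks of sizes $2,2,2,1$. For that Lie algebra, $\mathcal M(\mfg)=\bR P^1\sqcup\{0\}$.
\end{remark}

\section{Cohomology classes of complex symplectic forms}\label{sec:classes}

In this section we remove the invariance assumption. We first show that \eqref{eq:star} is sufficient on almost Abelian Lie algebras, and then pass to compact manifolds.

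\subsection{Almost Abelian Lie algebras}

Let $\mfg=\mfu\rtimes_f\bR$ be unimodular of dimension $4n$, with $f=\ad_X|_\mfu$. Let $\theta$ be the $1$-form with kernel $\mfu$ and $\theta(X)=1$, and identify $\Lambda\mfu_\bC^*$ with the complex forms annihilated by contraction with $X$. Let $D$ be the derivation of $\Lambda\mfu_\bC^*$ given on $1$-forms by $D\alpha=-\alpha\circ f$. Then
\[
d(\alpha+\theta\wedge\alpha')=\theta\wedge D\alpha\qquad\text{for }\alpha,\alpha'\in\Lambda\mfu_\bC^* .
\]
So the exact forms are the elements of $\theta\wedge\im D$. By unimodularity, $D$ vanishes in degree $4n-1$.

Let $c\in H^2(\mfg,\bC)$ satisfy \eqref{eq:star}, and let $\rho=\tau+\theta\wedge\beta$ represent it, with $\tau,\beta\in\Lambda\mfu_\bC^*$ and $D\tau=0$. We have
\begin{align*}
\rho^{n+1}&=\tau^{n+1}+(n+1)\,\theta\wedge\beta\wedge\tau^n,\\
\rho^n\wedge\bar\rho^{\,n}&=2n\,\theta\wedge\re\big(\beta\wedge\tau^{n-1}\wedge\bar\tau^n\big).
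\end{align*}
Hence \eqref{eq:star} gives
\begin{equation}\label{eq:three}
\tau^{n+1}=0,\qquad \beta\wedge\tau^n\in\im D,\qquad \beta\wedge\tau^{n-1}\wedge\bar\tau^n\neq0 .
\end{equation}
In particular, $\tau$ has rank $2n$. Let $E\subset\mfu_\bC^*$ be the unique $2n$-dimensional subspace with $\tau\in\Lambda^2E$. Then $\tau^n$ spans $\Lambda^{2n}E$. The subspace $E$ is $D$-invariant, because $e^{tD}$ fixes $\tau$.

\begin{claim}\label{cl:sum}
$E+\bar E=\mfu_\bC^*$.
\end{claim}

\begin{proof}
Since $D\bar\tau=0$, the form $\beta\wedge\tau^n\wedge\bar\tau^{n-1}$ lies in $\im D$. It has degree $4n-1$, so it vanishes. Comparing with the last condition in \eqref{eq:three}, we see that the two conjugate forms $\tau^{n-1}\wedge\bar\tau^n$ and $\tau^n\wedge\bar\tau^{n-1}$ are non-zero and not proportional. Both belong to $\Lambda^{4n-2}(E+\bar E)$. Therefore $\dim(E+\bar E)\geq4n-1$.
\end{proof}

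\begin{claim}\label{cl:split}
$E$ has a $D$-invariant complement $E'$ in $\mfu_\bC^*$.
\end{claim}

\begin{proof}
By Claim \ref{cl:sum}, $E\cap\bar E$ is a line. It is stable under conjugation and under $D$, so it is spanned by a real eigenvector $\xi$ of $D$, whose eigenvalue is real. Let $\zeta_0,\dots,\zeta_{p-1}=\xi$ be a chain of $\xi$ for $D|_E$. As $D$ and $\xi$ are real, $\xi$ has the same height for $D|_{\bar E}$, and $\bar\zeta_0,\dots,\bar\zeta_{p-1}=\xi$ is a chain for $D|_{\bar E}$. By Lemma \ref{le:chain}(a), its span has a $D$-invariant complement in $\bar E$.

Let $\pi\colon\bar E\to E$ be the complex linear map which vanishes on this complement and sends $\bar\zeta_j$ to $\zeta_j$. It commutes with $D$ and is the identity on $E\cap\bar E$. Together with the identity of $E$, it defines a projection $E+\bar E\to E$ commuting with $D$. We take $E'$ to be the kernel of this projection.
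\end{proof}

We can now lower the rank of $\rho$.

\begin{theorem}\label{th:algebra}
Let $\mfg$ be a unimodular almost Abelian Lie algebra of dimension $4n$, and let $c\in H^2(\mfg,\bC)$ satisfy \eqref{eq:star}. Then the complex symplectic forms in the class $c$ form a non-empty affine subspace of $\Lambda^2\mfg_\bC^*$.
\end{theorem}

\begin{proof}
The representatives of $c$ are the forms $\sigma=\tau+\theta\wedge(\beta-D\gamma)$ with $\gamma\in\mfu_\bC^*$. All of them have $\sigma^n\wedge\bar\sigma^n\neq0$, because $c^n\bar c^{\,n}\neq0$. So $\sigma$ is complex symplectic if and only if $(\beta-D\gamma)\wedge\tau^n=0$, that is, $\beta-D\gamma\in E$. This is an affine condition, and it remains to find one solution.

Let $\beta'$ be the component of $\beta$ in $E'$. By Claim \ref{cl:split}, the decomposition
\[
\Lambda^{2n+1}\mfu_\bC^*=\bigoplus_{j\geq1}\Lambda^jE'\otimes\Lambda^{2n+1-j}E
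\]
is $D$-invariant. The form $\beta\wedge\tau^n=\beta'\wedge\tau^n$ lies in the summand $j=1$ and, by \eqref{eq:three}, in the image of $D$. Hence it is the image of an element of that summand:
\[
\beta'\wedge\tau^n=D(\gamma\wedge\tau^n)=D\gamma\wedge\tau^n\qquad\text{for some }\gamma\in E'.
\]
Thus $\beta'=D\gamma$, and $\beta-D\gamma\in E$.
\end{proof}

\subsection{Solvmanifolds}

For $B\in\GL(k,\bZ)$, let $M_B$ be the mapping torus of $B$, that is, the quotient of $\bR^k\times\bR$ by the group generated by the translations in $\bZ^k$ and by $(x,t)\mapsto(Bx,t+1)$.

Every almost Abelian solvmanifold $\Gamma\backslash G$ is diffeomorphic to some $M_B$, with $B$ similar to $e^{tf}$ for some $t\neq0$. Indeed, it suffices that $\Gamma$ meet $\exp\mfu$ in a lattice. If $\mfg$ is not nilpotent, then $\mfu$ is its nilradical and this is a theorem of Mostow \cite{Mostow}. If $\mfg$ is nilpotent, we can choose $\mfu=\ker\theta$ rational with respect to $\Gamma$, since the conditions $d\theta=0$ and $\theta\wedge d(\mfg^*)=0$ on $\theta$ are linear and rational.

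Invariant forms do not always compute the cohomology of a solvmanifold, so we work in the following setting.

\begin{definition}
Let $G$ be a simply connected Lie group with unimodular Lie algebra $\mfg$, and let $T\subset\operatorname{Aut}(G)$ be a subgroup acting completely reducibly on $\Lambda\mfg_\bC^*$. A compact manifold $M$ is \emph{modelled on $(\mfg,T)$} if it is the quotient of $G$ by a subgroup of $G\rtimes T$ acting freely and properly discontinuously, and the resulting inclusion $(\Lambda\mfg^*)^T\subset\Omega^*(M)$ induces an isomorphism in cohomology.
\end{definition}

There are three instances of interest to us.
\begin{enumerate}[(i)]
\item A completely solvable solvmanifold $\Gamma\backslash G$ is modelled on $(\mfg,\{1\})$, by Hattori's theorem \cite{Hattori}.
\item Write $B=Se^L$, with $S$ semisimple, $L$ nilpotent and $SL=LS$. Let $\mfg=\bR^k\rtimes_L\bR$, and let $T$ be generated by the automorphism $S(x,t)=(Sx,t)$. Then $M_B$ is modelled on $(\mfg,T)$. Indeed, $(x,t)\mapsto(Bx,t+1)$ is $S$ followed by a left translation. On $\Lambda(\bR^k)^*$, which is the cohomology of the fibre, $B^*-1$ equals $e^{-D}-1$ on the $S$-invariant part and is invertible on the other eigenspaces of $S$. Its kernel and cokernel are thus those of $D$ on the $S$-invariant part. The isomorphism in cohomology follows from the Wang sequence.
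\item By Baues \cite{Baues}, every compact infra-solvmanifold is diffeomorphic to a manifold modelled on $(\mfg,T)$, where $\mfg$ is the Lie algebra of the unipotent hull of its fundamental group and $T$ is reductive. The statement on cohomology is \cite[Theorem 1.8]{Baues}. For a solvmanifold, this $\mfg$ is the nilshadow of its Lie algebra. It is Abelian for the groups $\bR^k\ltimes\bR^m$ with semisimple action. See \cite[Sections 3 and 4]{Kasuya2}.
\end{enumerate}

\begin{theorem}\label{th:main}
Let $M$ be a compact $4n$-dimensional manifold modelled on $(\mfg,T)$, with $\mfg$ almost Abelian. For instance, $M$ may be an almost Abelian solvmanifold, a mapping torus $M_B$, or a solvmanifold with almost Abelian nilshadow. For $c\in H^2(M,\bC)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $c$ contains a complex symplectic form;
\item $c^{n+1}=0$ and $c^n\bar c^{\,n}\neq0$;
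\item $c$ contains a complex symplectic form which lies in $(\Lambda^2\mfg_\bC^*)^T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2), and represent $c$ by $\rho\in(\Lambda^2\mfg_\bC^*)^T$. Then $\rho^{n+1}$ is exact in $(\Lambda\mfg_\bC^*)^T$, hence in $\Lambda\mfg_\bC^*$. The top form $\rho^n\wedge\bar\rho^{\,n}$ is non-zero, hence not exact in $\Lambda\mfg_\bC^*$, since $\mfg$ is unimodular. By Theorem \ref{th:algebra}, the complex symplectic forms in $\rho+d(\mfg_\bC^*)$ form a non-empty affine space $\mathcal A$.

The group $T$ fixes $\rho$ and acts by automorphisms of $\mfg$. So it preserves $\mathcal A$, and also the vector space $\mathcal A_0$ of differences of elements of $\mathcal A$. A $T$-invariant complement of $\mathcal A_0$ in $\Lambda^2\mfg_\bC^*$ meets $\mathcal A$ in exactly one point $\sigma$, which must be fixed by $T$. By complete reducibility, the $T$-invariant exact form $\sigma-\rho$ has a $T$-invariant primitive. This primitive descends to $M$, so $[\sigma]=c$.
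\end{proof}

In case (i) we obtain the following statement, which covers all almost Abelian nilmanifolds.

\begin{corollary}\label{co:cs}
Let $M=\Gamma\backslash G$ be a completely solvable almost Abelian solvmanifold. Every complex symplectic form on $M$, for any complex structure, is cohomologous to an invariant complex symplectic form. In particular, $M$ admits a complex symplectic structure if and only if $\mfg$ satisfies the condition of Theorem \ref{th:existence}. \qed
\end{corollary}

\subsection{Torus bundles over the circle}

Without complete solvability, existence depends on the monodromy rather than on the Lie algebra.

\begin{theorem}\label{th:bundles}
Let $B\in\GL(4n-1,\bZ)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $M_B$ admits a complex symplectic structure;
\item some class in $H^2(M_B,\bC)$ satisfies \eqref{eq:star};
\item $B[p,1]$ satisfies \eqref{eq:Sp} for some $p\geq1$;
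\item $M_B$ is diffeomorphic to the quotient of $\bC^{2n}$ by a subgroup of $\bC^{2n}\rtimes\Sp(2n,\bC)$ acting freely and properly discontinuously.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2), and use the model (ii). By Theorem \ref{th:main}, the Lie algebra $\bR^{4n-1}\rtimes_L\bR$ carries an $S$-invariant complex symplectic form $\sigma$. View it as a complex symplectic vector space $(V,\sigma)$. By Lemma \ref{le:form}, $S$ is complex linear, so $S\in\Sp(V,\sigma)$. As in the proof of Proposition \ref{pr:pairs}(b), $L$ extends to $F\in\mfsp(V,\sigma)$, and $\theta\circ F=-(\tr L)\theta=0$. Hence $\Phi\coloneqq Se^F\in\Sp(V,\sigma)$ fixes $\theta$ and restricts to $B$ on $\ker\theta$. It also fixes the complex linear form $\eta$ with $\re\eta=\theta$. By Lemma \ref{le:chain}(b), $\Phi_\bR$ is similar to $B[p,1]$ for some $p$, and Lemma \ref{le:jordan}(b) gives (3).

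Assume (3), and choose $\Phi\in\Sp(V,\sigma)$ with $\Phi_\bR$ similar to $B[p,1]$. Since $N_\Phi(p,1)>0$, the transpose of $\Phi$ has a fixed vector $\eta$ of height $p$. Let $\theta=\re\eta$ and $\mfu=\ker\theta$. By Lemma \ref{le:chain}(b), $\mfu$ has a real basis in which $\Phi|_\mfu$ has matrix $B$. Let $\Lambda$ be the lattice spanned by this basis, choose $X$ with $\theta(X)=1$, and put $\gamma(x)=\Phi x+X$. The map $\gamma$ normalizes the translations by $\Lambda$ and satisfies $\theta\circ\gamma=\theta+1$. So $\Lambda$ and $\gamma$ generate a group acting freely and properly discontinuously on $V$. The function $\theta$ exhibits the quotient as a bundle over $\bR/\bZ$ with fibre $\mfu/\Lambda$. Its monodromy is $B$, because $\gamma(v)=Bv+X$ for $v\in\mfu$. This proves (4).
\end{proof}

\section{Explicit examples}\label{sec:examples}

We first give an application of Corollary \ref{co:cs}. We abbreviate $e^i\wedge e^j$ to $e^{ij}$.

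\begin{example}
Let $\mfg$ be the $8$-dimensional nilpotent Lie algebra whose non-zero differentials are
\[
de^5=e^{13},\qquad de^6=e^{14},\qquad de^7=e^{15},\qquad de^8=e^{16}.
\]
The associated nilmanifolds are complex, with $(1,0)$-forms $e^{2j-1}+ie^{2j}$, and symplectic, with form $e^{12}+e^{38}-e^{47}-e^{56}$. Here $f$ has blocks of sizes $3,3,1$. Theorem \ref{th:existence} would require $p=1$ and $N_f(3,0)\equiv0\pmod4$. Hence no complex structure on these nilmanifolds, invariant or not, carries a complex symplectic form.
\end{example}

Complete solvability cannot be dropped from Corollary \ref{co:cs}, even if one is allowed to change the almost Abelian group.

\begin{example}
Let $B=\diag(J_2(-1),J_2(-1),I_3)\in\GL(7,\bZ)$. Then $B[1,1]$ satisfies \eqref{eq:Sp}, so $M_B$ is complex symplectic. It is an almost Abelian solvmanifold, since $B$ is similar to $e^f$ for the real matrix $f$ with Jordan form $\diag(J_2(i\pi),J_2(-i\pi),0,0,0)$. We claim that no presentation of $M_B$ as an almost Abelian solvmanifold carries an invariant complex symplectic structure.

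In $\pi_1(M_B)=\bZ^7\rtimes_B\bZ$, the centralizer of the commutator subgroup is $\bZ^7$. Hence $\bZ^7$ is the only Abelian normal subgroup with quotient $\bZ$. If a presentation has Lie algebra $\bR^7\rtimes_{f'}\bR$, it follows that some $e^{tf'}$ is similar to $B^{\pm1}$. The two blocks $J_2(-1)$ then come from one pair of conjugate blocks of $f'$, so $N_{f'}(2,ib)=1$ for some real $b\neq0$. Theorem \ref{th:existence} proves the claim.
\end{example}

Next we show that ``cohomologous'' cannot be replaced by ``isomorphic'' in Corollary \ref{co:cs}. We use one of the non-invariant $(0,1)$-forms that occur in Nakamura's deformations of complex solvmanifolds \cite{Nakamura}.

\begin{example}
Let $(z,y,w_1,w_2)$ be coordinates on $\bC^4$. Let $G$ be the group generated by the translations in $\ima z$, $y$, $w_1$, $w_2$ and by the maps
\[
g_t(z,y,w_1,w_2)=(z+t,\,y,\,e^{-t}w_1,\,e^tw_2),\qquad t\in\bR .
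\]
It acts simply transitively and is almost Abelian and completely solvable, with $f=\diag(0,0,0,-1,-1,1,1)$. Choose $\ell>0$ with $e^\ell+e^{-\ell}=3$, and a lattice $\Lambda\subset\bR^2$ preserved by $\diag(e^{-\ell},e^\ell)$. Let $\Gamma$ be generated by $g_\ell$ and the translations in $2\pi i\bZ\times\bZ[i]\times(\Lambda+i\Lambda)$. The form $e^zd\bar w_1$ descends to $M=\Gamma\backslash G$. By Lemma \ref{le:form}, the forms
\begin{align*}
\sigma_s&=dz\wedge dy+dw_1\wedge dw_2+s\,d(e^zd\bar w_1)\\
&=dz\wedge(dy+se^zd\bar w_1)+dw_1\wedge dw_2,\qquad s\in\bC,
\end{align*}
are complex symplectic. They are all cohomologous to the invariant form $\sigma_0$.

By Corollary \ref{co:unique}, every invariant structure is equivalent to $\sigma_0$ on $\mfg$, so it has at least two independent closed holomorphic $1$-forms. Let $s\neq0$, and let $H$ be the space of closed holomorphic $1$-forms of $(M,\sigma_s)$. By Hattori's theorem, $H^1(M,\bC)$ has basis $dz,d\bar z,dy,d\bar y$. The fibre $z=0$ is a complex torus, on which any $\alpha\in H$ restricts to a constant combination of $dy+s\,d\bar w_1$, $dw_1$ and $dw_2$. The class of this restriction lies in $\spa(dy,d\bar y)$, so the restriction vanishes. Thus $[\alpha]\in\spa(dz,d\bar z)$. Since pluriharmonic functions on $M$ are constant, $H\oplus\bar H$ injects into $H^1(M,\bC)$, and we get $\dim H=1$. Therefore, for $s\neq0$, the manifold $(M,\sigma_s)$ is not biholomorphic to $\Gamma\backslash G$ with any invariant complex symplectic structure.
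\end{example}

Finally, Theorems \ref{th:algebra} and \ref{th:main} do not extend to Abelian ideals of codimension two.

\begin{example}\label{ex:codim2}
Consider the $8$-dimensional real nilpotent Lie algebra with complex structure equations
\[
d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=\varphi^{\bar12},\qquad d\varphi^4=\varphi^{1\bar3}.
\]
It is rational, so it defines a nilmanifold $M$, and $\ker\varphi^1$ is an Abelian ideal of real codimension two. The form $\rho=\varphi^{14}+\varphi^{23}+\varphi^{\bar1\bar2}$ is closed, and
\[
\rho^2\wedge\bar\rho^{\,2}=4\,\varphi^{1423\bar1\bar4\bar2\bar3},\qquad
\rho^3=6\,\varphi^{1423\bar1\bar2}=\pm6\,d\big(\varphi^{12\bar24\bar4}\big).
\]
So $[\rho]$ satisfies \eqref{eq:star}. The exact invariant $2$-forms are spanned by $\varphi^{\bar12}$, $\varphi^{1\bar2}$, $\varphi^{1\bar3}$ and $\varphi^{\bar13}$. If $\sigma$ is any invariant representative of $[\rho]$, the coefficient of $\varphi^{1423\bar1\bar2}$ in $\sigma^3$ is still $6$. Indeed, $\varphi^4$ can only be paired with $\varphi^1$, and then $\varphi^{\bar2}$ only with $\varphi^{\bar1}$. Hence $[\rho]$ contains no invariant complex symplectic form.
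\end{example}

\begin{remark}
We do not know whether the class in Example \ref{ex:codim2} contains a non-invariant complex symplectic form. We also leave open whether an arbitrary nilmanifold that admits a complex symplectic structure admits an invariant one.
\end{remark}

\end{document}
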